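\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Optimal Constant and the Exact Rate\\
in the Boolean Berry--Esseen Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best constant in the Berry--Esseen estimate of Maejima and Sakuma
for the L\'evy distance in the Boolean central limit theorem,
and we extend the estimate to summands with different distributions.
For every moment order $2<r\le4$ the best constant is $4^{-1/3}$.
For $r=5$, which gives the rate $n^{-1/2}$, it is
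$3(146-26\sqrt{13})^{-1/3}=0.8024\ldots$, and this value is valid for all $r>2$.
Assuming only a finite variance, we also determine the distance itself, up to absolute
constant factors and a term $1/n$. This yields a necessary and sufficient condition
for every polynomial rate. In particular, the rate $n^{-1/2}$ holds if and only if
$\mu(t\le|x|\le t+1)=O(t^{-5})$.
\end{abstract}

\section{Introduction}

This paper concerns the accuracy of the approximation in the Boolean central limit theorem.
The limit law is $\bb=\frac12(\delta_{-1}+\delta_1)$. Since it is discrete, the error is
measured by the L\'evy distance
\[
 L(\mu,\nu)=\inf\{\eps>0:\ \mu((-\infty,x-\eps])-\eps\le\nu((-\infty,x])
 \le\mu((-\infty,x+\eps])+\eps\ \text{ for all }x\}.
\]
We denote moments by $m_j(\mu)=\int x^j\,d\mu$ and absolute moments by
$\beta_r(\mu)=\int|x|^r\,d\mu$. Boolean convolution is denoted by $\uplus$, and dilation by
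$c$ is denoted by $D_c$. From now on, $\mu$ is a probability measure with mean $0$ and variance $1$, and
\[
 \mu_n=D_{1/\sqrt n}\,\mu^{\uplus n}.
\]
Speicher and Woroudi \cite{SW} proved that $L(\mu_n,\bb)\to0$. Maejima and Sakuma
\cite[Theorem~3.1]{MS} recently proved that, for some absolute constant $C$,
\begin{equation}\label{eq:MS}
 L(\mu_n,\bb)\le
 \begin{cases}
 C\beta_r(\mu)^{1/3}n^{-(r-2)/6},&2<r\le5,\\
 C\beta_r(\mu)^{1/(r-2)}n^{-1/2},&r\ge5.
 \end{cases}
\end{equation}

Our aim is to find the best constant in \eqref{eq:MS}, and then to find the true order of
$L(\mu_n,\bb)$ for every $\mu$. Put
\begin{equation}\label{eq:K}
 K=\min_{0\le t\le2}\{t^3+(2-t)^2\}=\frac{146-26\sqrt{13}}{27}=1.9353\ldots,
 \qquad C_*=K^{-1/3}=0.8024\ldots.
\end{equation}
Let $\nu_1,\dots,\nu_n$ be centered probability measures whose variances add up to $1$, and let
$\ell_r=\sum_j\beta_r(\nu_j)$ be the Lyapunov fraction.
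Our main result, Theorem~\ref{thm:main}, is the inequality
\begin{equation}\label{eq:overview}
 L(\nu_1\uplus\dots\uplus\nu_n,\bb)\le
 \begin{cases}
 4^{-1/3}\,\ell_r^{1/3},&2<r\le4,\\
 C_*\,\ell_r^{1/3},&4<r\le5,\\
 C_*\,\ell_r^{1/(r-2)},&r\ge5.
 \end{cases}
\end{equation}
It holds for every $n$, with no smallness condition on $\ell_r$.
For $\nu_j=D_{1/\sqrt n}\mu$ we have $\ell_r=\beta_r(\mu)n^{-(r-2)/2}$.
Theorem~\ref{thm:optimal} shows that, already in this case, $4^{-1/3}=0.6299\ldots$ is optimal for each
$2<r\le4$ and $C_*$ is optimal for $r=5$.
Hence the smallest absolute constant in \eqref{eq:MS} is exactly $C_*$.
We do not determine the best constant for an individual $r$ in $(4,5)$ or $(5,\infty)$.

For a given $\mu$, a bound by moments need not have the correct order. Let
$U_{n,\eps}=\{x:||x|-\sqrt n|\le\eps\sqrt n\}$ and
\begin{equation}\label{eq:Deltan}
 \Delta_n(\mu)=\left|\int\frac{\sqrt n\,x^3}{n+x^2}\,d\mu\right|
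 +\inf_{0<\eps\le1/2}\left\{\eps+\Bigl(\int_{U_{n,\eps}}x^2\,d\mu\Bigr)^{1/2}
 +\int_{U_{n,\eps}^c}\frac{x^4\,d\mu}{(|x|-\sqrt n)^2}\right\}.
\end{equation}
Theorem~\ref{thm:order} states that $L(\mu_n,\bb)+1/n$ lies between two absolute constant
multiples of $\Delta_n(\mu)$, for all $\mu$ and $n$.
From this we deduce in Theorem~\ref{thm:iff} that, for $0<\gamma\le1$,
\[
 L(\mu_n,\bb)=O(n^{-\gamma})\quad\Longleftrightarrow\quad
 \begin{cases}
 \mu(t\le x^2\le t+t^{1-\gamma})=O(t^{-1-3\gamma})\quad(t\to\infty),\\
 m_3(\mu)=0\quad\text{if }\gamma>1/2.
 \end{cases}
\]
A rate faster than $1/n$ occurs only for $\mu=\bb$.

We now compare these results with earlier work.
Arizmendi and Salazar \cite{AS} proved that $L(\mu,\bb)\le\frac72(m_4(\mu)-1)^{1/3}$, and that
$L(\mu_n,\bb)\le2R/\sqrt n$ when $\mu$ is supported in $[-R,R]$.
Theorem~\ref{thm:main} replaces $7/2$ by the optimal value $4^{-1/3}$, and $2$ by $C_*$.
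Salazar \cite{Salazar} reached the rate $n^{-1/2}$ with six moments.
Bounds for operator-valued sums are due to Arizmendi, Banna and Tseng \cite{ABT},
and Wasserstein bounds under a fourth moment to C\'ebron and Pan \cite{CP}.

The closest work is \cite{MS}. There \eqref{eq:MS} is proved for identically distributed summands,
with a constant larger than $10^3$, and its exponents are shown to be optimal.
We take two things from that paper. The first is the mechanism behind the lower bounds:
a small atom of the Nevanlinna measure, placed near the point $1$, splits the atom of $\bb$.
The second is the formula for the reciprocal Cauchy transform of $\mu_n$ in terms of
$x^2\mu(dx)$. Our upper bounds use a different method. We estimate the mass of a half-line
through an isometry which is a finite-dimensional form of a standard tool in perturbation
theory (compare \cite{Clark}), and through polynomial bounds in the manner of Chebyshev and Markov.
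Theorems~\ref{thm:order} and~\ref{thm:iff} are Boolean counterparts of the two-sided bounds
in Hall \cite{Hall} and of Ibragimov's criterion \cite{Ibragimov} for the classical central
limit theorem. The classical conditions involve whole tails, whereas ours involve
short intervals.

The paper is arranged as follows.
Section~\ref{sec:tools} contains the half-line estimates and two comparison lemmas.
We prove \eqref{eq:overview} in Section~\ref{sec:upper} and the optimality of the constants in
Section~\ref{sec:optimal}. Section~\ref{sec:order} determines the order of the distance under a
finite second moment. We write $C$ for absolute constants whose value may vary, and
$A\asymp B$ if $C^{-1}B\le A\le CB$. A subscript on $\asymp$ shows a parameter on which the
constants may depend. Also, $y_\pm=\max\{\pm y,0\}$ and $h[x,y]=(h(x)-h(y))/(x-y)$.

\section{Half-line estimates using an isometry}\label{sec:tools}

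For a finite positive measure $\rho$ let $G_\rho(z)=\int(z-y)^{-1}\rho(dy)$, and for a
probability measure $\nu$ let $F_\nu=1/G_\nu$. By \cite[Proposition~2.2]{Maassen}, the equation
\[
 F_\nu(z)=z-G_\rho(z)\qquad(\operatorname{Im}z>0)
\]
defines a bijection $\rho\mapsto\nu=\Phi(\rho)$ from the finite positive measures onto the
centered probability measures of finite variance, and $m_2(\nu)=\rho(\R)$.
Boolean convolution adds the functions $z-F_\nu(z)$ \cite{SW}. Therefore
\begin{equation}\label{eq:rules}
 \Phi(\rho)\uplus\Phi(\rho')=\Phi(\rho+\rho'),\qquad
 D_c\Phi(\rho)=\Phi(c^2D_c\rho)\quad(c\ne0),\qquad \bb=\Phi(\delta_0).
\end{equation}
If $G_{\rho_k}\to G_\rho$ pointwise, then $\Phi(\rho_k)\to\Phi(\rho)$ weakly.
Likewise, $\uplus$ is weakly continuous. This will allow us to work with finitely supported
measures. Note that $\rho$ has finite support if and only if $\Phi(\rho)$ does,
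since both conditions say that $G_\rho$ is rational.

It follows from the definition that, for $\eps>0$, we have $L(\nu,\bb)\le\eps$ if and only if
\begin{equation}\label{eq:levy}
 \nu((1+\eps,\infty))\le\eps,\qquad \nu([1-\eps,\infty))\ge\tfrac12-\eps,
\end{equation}
and the same two inequalities hold for $D_{-1}\nu$.

\begin{lemma}\label{lem:T}
Let $\rho\ne0$ have finite support and let $\nu=\Phi(\rho)$. For a real function $h$ and an
atom $x$ of $\nu$, put
\[
 Th(x)=\int\frac{h(y)}{x-y}\,\rho(dy).
\]
Then $G_\nu(y)=0$ at every atom $y$ of $\rho$, and for $c\in\R$,
\begin{gather}
 T1=x,\qquad (x-c)Th=\int h\,d\rho+T\bigl((y-c)h\bigr),\label{eq:alg}\\
 \int Th\,d\nu=0,\qquad \int(Th)^2\,d\nu=\int h^2\,d\rho.\label{eq:iso}
\end{gather}
\end{lemma}

\begin{proof}
We have $G_\nu=1/(z-G_\rho)$. The atoms of $\nu$ are thus the solutions of $G_\rho(x)=x$,
and none of them is an atom of $\rho$. This gives $T1=x$. The second identity in
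\eqref{eq:alg} follows from $x-c=(x-y)+(y-c)$.
At an atom $y$ of $\rho$, the function $G_\nu$ vanishes and has derivative $-1/\rho(\{y\})$. Hence
\[
 \int\frac{\nu(dx)}{x-y}=0,\qquad\int\frac{\nu(dx)}{(x-y)^2}=\frac1{\rho(\{y\})}.
\]
By partial fractions, the functions $1/(x-y)$ for distinct atoms $y$ are orthogonal in
$L^2(\nu)$. This proves \eqref{eq:iso}.
\end{proof}

\begin{lemma}[Half-line estimates]\label{lem:half}
Let $\rho$ be a finitely supported probability measure, $\nu=\Phi(\rho)$ and $\lambda\in\R$.

\noindent{\rm(i)} Let $k\le1$ be a function with $k=1$ on $[\lambda,\infty)$.
If $0<\eps<1$ and $\nu((\lambda,\infty))\ge\eps$, then
\[
 \int k^2\,d\rho\ge\frac{\eps}{1-\eps}
 \left(\lambda-\int_{y<\lambda}\frac{1-k(y)}{\lambda-y}\,\rho(dy)\right)_+^2.
\]
{\rm(ii)} Let $c>\lambda$, and let $A$ be a function with $(c-y)A(y)=1$ for $y<\lambda$ and
$(c-y)A(y)\le1$ for $y\ge\lambda$. If $\int A\,d\rho\ge c$, then
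\[
 \nu([\lambda,\infty))\ge\Bigl(1+\int h^2\,d\rho\Bigr)^{-1},
 \qquad\text{where}\quad h(y)=\frac{1+(y-\lambda)A(y)}{c-\lambda}.
\]
\end{lemma}

\begin{proof}
(i) Let $D$ be the number in parentheses; we may assume $D>0$.
For every atom $x>\lambda$ of $\nu$ we have $Tk(x)=x-T(1-k)(x)\ge D$.
Under $\nu$, the function $Tk$ has mean $0$ and variance $v=\int k^2d\rho$.
Cantelli's inequality gives $\eps\le v/(v+D^2)$, which is the assertion.

(ii) Direct computation gives
\[
 h-A=\frac{1-(c-y)A}{c-\lambda},\qquad 1+(y-c)h=(y-\lambda)(h-A).
\]
So $h-A$ is nonnegative and vanishes for $y<\lambda$. Put $V=1+Th$.
By \eqref{eq:alg}, every atom $x<\lambda$ of $\nu$ satisfies
\[
 (c-x)V(x)=c-\int h\,d\rho+\int_{y\ge\lambda}\frac{y-\lambda}{y-x}\,(h-A)\,d\rho
 \le c-\int A\,d\rho\le0.
\]
Hence $V\le0$ at these atoms. By \eqref{eq:iso} and the Cauchy--Schwarz inequality,
\[
 1=\int V\,d\nu\le\int_{x\ge\lambda}V\,d\nu
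 \le\nu([\lambda,\infty))^{1/2}\Bigl(1+\int h^2\,d\rho\Bigr)^{1/2}.\qedhere
\]
\end{proof}

The next lemma replaces the quantity $m_4(\nu)-1=\int(x^2-1)^2d\nu$, used in \cite{AS},
by a weighted version.

\begin{lemma}\label{lem:weight}
Let $\rho$ and $\nu$ be as in Lemma~\ref{lem:half}. For $0\le\theta<1$ put
\begin{equation}\label{eq:Pkappa}
 q(x)=1-\theta+\theta x^2,\qquad P=\int\frac{y^2}{q(y)}\,d\rho,\qquad
 \kappa=\int\frac{(x^2-1)^2}{q(x)}\,d\nu.
\end{equation}
Then $\theta^2P\le\theta$ and $\kappa\le P/(1-\theta^2P)$.
\end{lemma}

\begin{proof}
The first inequality is clear. For the second we may assume $\theta>0$, by continuity.
Let $z=i\sqrt{(1-\theta)/\theta}$ and $w=1-zG_\rho(z)$. Then
\[
 \operatorname{Re}w=\theta P,\qquad zG_\nu(z)=\frac{1-\theta}{1-\theta w},\qquad
 \operatorname{Re}\bigl(zG_\nu(z)\bigr)=(1-\theta)\int\frac{d\nu}{q}.
\]
Since $1/q=1-\theta(x^2-1)+\theta^2(x^2-1)^2/q$ and $m_2(\nu)=1$, we obtain
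\[
 1+\theta^2\kappa=\operatorname{Re}\frac1{1-\theta w}\le\frac1{1-\theta^2P}.\qedhere
\]
\end{proof}

Finally, we compare integrals against $\rho$ with the moments of the summands.

\begin{lemma}\label{lem:transfer}
Let $\nu_j=\Phi(\rho_j)$, $1\le j\le n$, have finite support. Let $s>0$,
$\rho=\sum_j\rho_j$ and $\ell=\sum_j\beta_{2+s}(\nu_j)$.

\noindent{\rm(i)} We have $\ell\ge\int|y|^sd\rho$ if $s\ge1$, and
$\ell\ge(1-s/e)\int|y|^sd\rho$ if $s<1$.

\noindent{\rm(ii)} Suppose that $f(x)=xg(x)$ satisfies $0\le f(x)\le|x|^s$, and that
$g[x,y]\ge-Mf(x)f(y)$ for all $x\ne y$, where $M\ge0$. If $Q=\int f\,d\rho>0$, then
$1/\ell\le1/Q+M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T}, at atoms $x$ of $\nu_j$ and $y$ of $\rho_j$,
\[
 \int\frac{\rho_j(dy)}{x-y}=x,\qquad\int\frac{\nu_j(dx)}{x-y}=0,\qquad
 \int\frac{x^2\,\nu_j(dx)}{x-y}=y.
\]
Consequently, for any $h$,
\begin{align}
 \iint h[x,y]\,\nu_j(dx)\rho_j(dy)&=\int xh(x)\,d\nu_j,\label{eq:stein}\\
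 \iint x^2g[x,y]\,\nu_j(dx)\rho_j(dy)&=\int x^2f(x)\,d\nu_j-\int f\,d\rho_j.\label{eq:stein2}
\end{align}
(Identity \eqref{eq:stein} resembles the free zero bias identity of \cite{GK}.)

(i) Take $h(x)=x|x|^s$ in \eqref{eq:stein}. If $s\ge1$, then
$h[x,y]=(1+s)\int_0^1|tx+(1-t)y|^s\,dt$ is convex in $x$. By Jensen's inequality, its
$\nu_j$-integral is at least its value $|y|^s$ at $x=0$.
Now let $s<1$. If $xy\ge0$, then $h[x,y]\ge|y|^s$. If $x=-ty$ with $t>0$, then
$t^s\ge1+s\log t$ gives
\[
 h[x,y]=|y|^s\,\frac{1+t^{1+s}}{1+t}\ge|y|^s\Bigl(1+\frac{st\log t}{1+t}\Bigr)
 \ge\Bigl(1-\frac se\Bigr)|y|^s.
\]
In both cases we integrate and sum over $j$.

(ii) Let $Q_j=\int f\,d\rho_j$ and $Q_j'=\int x^2f\,d\nu_j$. By \eqref{eq:stein2},
$Q_j\le(1+MQ_j)Q_j'\le(1+MQ)Q'_j$. Summation gives $Q\le(1+MQ)\ell$.
\end{proof}

\section{Upper bounds with explicit constants}\label{sec:upper}

\begin{theorem}\label{thm:main}
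Let $r>2$, and let $\nu_1,\dots,\nu_n$ be probability measures with $m_1(\nu_j)=0$,
$\sum_jm_2(\nu_j)=1$ and $\ell_r=\sum_j\beta_r(\nu_j)<\infty$. Put
$\nu=\nu_1\uplus\dots\uplus\nu_n$. Then
\begin{align}
 L(\nu,\bb)&\le4^{-1/3}\,\ell_r^{1/3}&&(2<r\le4),\label{eq:low}\\
 L(\nu,\bb)&\le C_*\,\ell_r^{1/\max\{3,\,r-2\}}&&(r>4).\label{eq:high}
\end{align}
Moreover, every $\nu$ with mean $0$, variance $1$ and finite fourth moment satisfies
\begin{equation}\label{eq:fourth}
 L(\nu,\bb)\le4^{-1/3}\bigl(m_4(\nu)-1\bigr)^{1/3}.
\end{equation}
\end{theorem}

We begin with two reductions. Approximate a random variable with law $\nu_j$ in $L^r$ by simple
random variables, and then center and rescale them. By weak continuity, it suffices to treat
finitely supported $\nu_j$. The same applies to \eqref{eq:fourth}, with $n=1$ and $r=4$.
Write $\nu_j=\Phi(\rho_j)$. Then $\rho=\sum_j\rho_j$ is a finitely supported probability
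measure and $\nu=\Phi(\rho)$. Put $s=r-2$ and $\ell=\ell_r$.

Next, fix $0<\eps<L(\nu,\bb)$. By \eqref{eq:levy}, after reflecting all measures if necessary,
we are in one of the cases
\[
 \text{(O)}\quad\nu((1+\eps,\infty))>\eps,\qquad\qquad
 \text{(I)}\quad\nu([1-\eps,\infty))<\tfrac12-\eps.
\]
Both imply $\eps<1/2$; in case (O) this follows from Chebyshev's inequality.
It suffices to prove the stated bounds with $\eps$ in place of $L(\nu,\bb)$.

\begin{proof}[Proof of \eqref{eq:low} and \eqref{eq:fourth}]
Here $0<s\le2$, and we have to show that $\ell\ge4\eps^3$.

\smallskip\noindent
\emph{Step 1: Case} (O).
Let $\lambda=1+\eps$ and $k(y)=\max\{-1,\min\{y/\lambda,1\}\}$.
Then $(1-k(y))/(\lambda-y)\le1/\lambda$ for $y<\lambda$. Lemma~\ref{lem:half}(i) gives
\begin{equation}\label{eq:Q}
 Q:=\int k^2\,d\rho\ge\frac\eps{1-\eps}\Bigl(\lambda-\frac1\lambda\Bigr)^2
 =\frac{4\eps^3(1+\eps/2)^2}{(1-\eps^2)(1+\eps)}\ge\frac{4\eps^3}{1-\eps^2}.
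\end{equation}
We apply Lemma~\ref{lem:transfer}(ii) with $f=k^2\le|x|^s$ and $M=\lambda^{-2}$.
By scaling, it is enough to check the condition on $g[x,y]$ for $\lambda=1$.
Then $g(x)=x$ for $|x|\le1$ and $g(x)=1/x$ otherwise.
We have $g[x,y]\ge0$ if $xy\le0$ or $|x|,|y|\le1$, so by symmetry we may assume $0<x<y$ and $y>1$.
If $x\ge1$, then $-g[x,y]=1/(xy)\le1$. If $x<1$, then
\[
 -g[x,y]=\frac{xy-1}{y(y-x)}\le x^2,
\]
because $x^2y(y-x)\ge(xy)^2-xy\ge xy-1$. The lemma and \eqref{eq:Q} now give
\[
 \frac{4\eps^3}{\ell}\le1-\eps^2+\frac{4\eps^3}{(1+\eps)^2}\le1.
\]

\smallskip\noindent
\emph{Step 2: Case} (I), \emph{a lower bound for $\kappa$.}
Let $\lambda=1-\eps$, and use the notation \eqref{eq:Pkappa} with $\theta=1-s/2$. We claim that
\begin{equation}\label{eq:kappa}
 \bigl(1-\tfrac43\theta\eps\bigr)\kappa\ge4\eps^3.
\end{equation}
Put $\psi(x)=q(\lambda)(x^2-1)^2/q(x)$, where $q(\lambda)=1-\theta\eps(2-\eps)$.
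Then $\int\psi\,d\nu=q(\lambda)\kappa$, and
\begin{equation}\label{eq:psi}
 \psi(x)\ge\eps^2(x+1)^2\quad(x\le\lambda),\qquad
 \psi(\pm(1+t))\ge\frac{q(\lambda)\,t^2}{\max\{\theta,1/4\}}\quad(t\ge0).
\end{equation}
Indeed, for $|x|\le\lambda$ we have $q(x)\le q(\lambda)$ and $1-x\ge\eps$. For $x<-\lambda$ we have
$(1-x)^2q(\lambda)/q(x)\ge(1-x)^2\lambda^2/x^2\ge\eps^2$. For $|x|\ge1$ we have
$q(x)\le\max\{\theta,1/4\}(x^2+3)$ and $x^2+3\le(1+|x|)^2$.

Suppose first that $\theta\le1/4$. Then $q(\lambda)\ge13/16$, so $\psi(\pm(1+t))\ge\frac{13}4t^2$. Let
\[
 p(x)=\eps^2(x+1)^2+\eps^2(x+1)(x-\lambda)=\eps^2(x+1)(2x+\eps).
\]
Then $\int p\,d\nu=\frac12p(1)=2\eps^2+\eps^3$. We have $p-\psi\le0$ on $[-1,\lambda]$ and
$p-\psi\le p(1)$ on $[\lambda,1]$. Since $2\eps^2\le1/2$, for $t\ge0$ we also have
\begin{align*}
 (p-\psi)(-1-t)&\le2\eps^2t-\tfrac{11}4t^2\le\tfrac4{11}\eps^4,\\
 (p-\psi)(1+t)&\le p(1)+(6+\eps)\eps^2t-\tfrac{11}4t^2\le p(1)+\tfrac1{11}(6+\eps)^2\eps^4.
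\end{align*}
We integrate, using (I) and $(\frac12-\eps)(6+\eps)^2\le18$. The result is
\[
 q(\lambda)\kappa\ge\tfrac12p(1)-\bigl(\tfrac12-\eps\bigr)p(1)-\tfrac{4+18}{11}\eps^4=4\eps^3.
\]
Since $q(\lambda)\le1-\frac43\theta\eps$, this proves \eqref{eq:kappa}.

Suppose next that $\theta>1/4$, and let $p(x)=\eps^2(x+1)^2$. By \eqref{eq:psi}, $p-\psi\le0$ on
$(-\infty,\lambda]$, while on $[\lambda,\infty)$,
\[
 p-\psi\le\max_{t\ge0}\Bigl\{\eps^2(2+t)^2-\frac{q(\lambda)}\theta t^2\Bigr\}
 =4\eps^2+\frac{4\theta\eps^4}{1-2\theta\eps}.
\]
Since $\int p\,d\nu=2\eps^2$, condition (I) yields
\[
 q(\lambda)\kappa\ge4\eps^3\Bigl(1-\frac{\theta\eps(1-2\eps)}{2(1-2\theta\eps)}\Bigr).
\]
The ratio $(1-\frac43\theta\eps)/(1-2\theta\eps)$ increases with $\theta$, so it is at most its
value at $\theta=1$. Hence
\[
 \bigl(1-\tfrac43\theta\eps\bigr)\frac{q(\lambda)\kappa}{4\eps^3}
 \ge1-\tfrac43\theta\eps-\tfrac12\theta\eps\bigl(1-\tfrac43\eps\bigr)
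 =q(\lambda)+\tfrac16\theta\eps(1-2\eps)\ge q(\lambda).
\]
This proves \eqref{eq:kappa} in all cases.

\smallskip\noindent
\emph{Step 3: Case} (I), \emph{from $\kappa$ to the Lyapunov fraction.}
Put $t=s/2=1-\theta$ and $d=\theta\eps(\frac13+t)$. By Lemma~\ref{lem:weight},
\eqref{eq:kappa} and $4\eps^2\le1$, we have $P>0$ and
\[
 \frac{4\eps^3}P\le\frac{4\eps^3}\kappa+4\theta^2\eps^3
 \le1-\tfrac43\theta\eps+\theta^2\eps=1-d.
\]
The weighted arithmetic-geometric mean inequality gives $q(y)\ge|y|^{2\theta}$, so
$f(y):=y^2/q(y)\le|y|^s$. If $s\ge1$, Lemma~\ref{lem:transfer}(i) gives $\ell\ge P\ge4\eps^3$.

Let $s<1$, so that $0<t<1/2$. For $g(y)=y/q(y)$ we have
\[
 -g[x,y]=\frac{\theta xy-t}{q(x)q(y)}\le\frac{\theta^2}{4t}f(x)f(y).
\]
The two parts of Lemma~\ref{lem:transfer} therefore give
\[
 \frac{4\eps^3}\ell\le\frac{1-d}{1-2t/e},\qquad
 \frac{4\eps^3}\ell\le1-d+\frac{\theta^2\eps^3}t.
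\]
If both right sides exceeded $1$, we would have $d^3<(2t/e)^2\,\theta^2\eps^3/t$, that is,
$(1-t)(\frac13+t)^3<4e^{-2}t$. This is impossible, because
\[
 (1-t)\bigl(\tfrac13+t\bigr)^3=\tfrac1{27}+\tfrac8{27}t+\tfrac23t^2-t^4
 \ge\tfrac1{27}+\tfrac8{27}t+\tfrac5{12}t^2
 \ge\bigl(\tfrac8{27}+\tfrac{\sqrt5}9\bigr)t
\]
and $\frac8{27}+\frac{\sqrt5}9>0.544>4e^{-2}$. This proves \eqref{eq:low}.

Finally, $T$ maps the function $y$ to $x^2-1$ by \eqref{eq:alg}, so $m_4(\nu)-1=\int y^2d\rho$.
This is at least $4\eps^3$, by \eqref{eq:Q} in case (O) and by \eqref{eq:kappa} with $\theta=0$
in case (I). Thus \eqref{eq:fourth} holds.
\end{proof}

\begin{proof}[Proof of \eqref{eq:high}]
Let $\chi(y)=\min\{y^2,|y|^3\}$. By Lemma~\ref{lem:transfer}(i), we have $\int\chi\,d\rho\le\ell$ for
$2<s\le3$. By the same lemma and H\"older's inequality, $\int\chi\,d\rho\le\ell^{3/s}$ for $s\ge3$.
It therefore suffices to derive a contradiction from
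\begin{equation}\label{eq:contra}
 \int\chi\,d\rho<K\eps^3.
\end{equation}
We shall use that $K<1.94<(4/3)^3$.

\smallskip\noindent
\emph{Step 1: Case} (O).
Let $\lambda=1+\eps$, $t(y)=\min\{y_+/\lambda,1\}$ and $M_j=\int t^j\,d\rho$.
For $k=t^2$ and $y<\lambda$ we have $(1-k)/(\lambda-y)\le(1+t)/\lambda$.
By Lemma~\ref{lem:half}(i),
\[
 M_4\ge\frac{\eps\,(2\eps+\eps^2-M_1)_+^2}{(1-\eps)(1+\eps)^2}
 \ge\frac{\eps(1+\eps/2)^2(2\eps-M_1)_+^2}{(1-\eps)(1+\eps)^2}\ge\eps(2\eps-M_1)_+^2.
\]
Hence $M_1^3+M_4\ge K\eps^3$ by \eqref{eq:K}.
Multiply the inequality $t^3\ge3M_1^2t-2M_1^3$ by $1-t\ge0$ and integrate. This gives
\[
 M_3-M_4\ge M_1^3-3M_1^2M_2+2M_1^4\ge M_1^3-\tfrac98M_2^2\ge M_1^3-\tfrac98M_3^{4/3}.
\]
Since $\lambda^2t^3\le\chi$, \eqref{eq:contra} implies $M_3^{1/3}<\frac43\eps$. Therefore
\[
 K\eps^3\le M_3\bigl(1+\tfrac98M_3^{1/3}\bigr)\le\bigl(1+\tfrac32\eps\bigr)M_3
 \le\lambda^2M_3\le\int\chi\,d\rho,
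\]
contrary to \eqref{eq:contra}.

\smallskip\noindent
\emph{Step 2: Case} (I), \emph{choice of a test function.}
Let $\lambda=1-\eps$ and $c_0=1-\frac23\eps$. For $c_0\le c\le1$ define
\[
 A_c(y)=\begin{cases}1/(c-y),&y<\lambda,\\ 3/2,&\lambda\le y\le1,\\ 1/\lambda,&y>1.\end{cases}
\]
This function satisfies the conditions of Lemma~\ref{lem:half}(ii). The associated function $h_c$
equals $A_c$ on $(-\infty,\lambda)$ and $g/(c-\lambda)$ on $[\lambda,\infty)$, where
\[
 g(y)=1+\tfrac32(y-\lambda)\quad(\lambda\le y\le1),\qquad g(y)=y/\lambda\quad(y>1).
\]
By that lemma and (I),
\begin{equation}\label{eq:h}
 \int A_c\,d\rho\ge c\quad\Longrightarrow\quad\int h_c^2\,d\rho\ge1+\frac{4\eps}{1-2\eps}.
\end{equation}
For $0\le a\le2/3$ we have
\begin{equation}\label{eq:tangent}
 3a^2|y|\le\chi(y)+2a^3\qquad(y\in\R).
\end{equation}
For $|y|\le1$ this is the arithmetic-geometric mean inequality, and for $|y|\ge1$ the difference
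of the two sides increases with $|y|$.
Taking $a=\frac43\eps$ and using \eqref{eq:contra}, we get $\int|y|\,d\rho\le\frac43\eps$.
Since $A_{c_0}(y)\ge1/(c_0+|y|)$, Jensen's inequality gives
$\int A_{c_0}d\rho\ge1/(1+\frac23\eps)\ge c_0$. By continuity, either $\int A_1\,d\rho\ge1$,
or $\int A_c\,d\rho=c$ for some $c\in[c_0,1)$.

\smallskip\noindent
\emph{Step 3: The case $\int A_1\,d\rho\ge1$.}
We claim that
\begin{equation}\label{eq:point1}
 \tfrac23(1-2\eps)\eps^2\bigl(h_1(y)^2-1\bigr)\le\chi(y)+\tfrac23\eps^3\qquad(y\in\R).
\end{equation}
For $y\le0$ the left side is nonpositive. For $0<y<\lambda$ we have
$h_1^2-1=y(2-y)/(1-y)^2$.

If $0<y\le1/2$, then $(2-y)/(1-y)^2\le2+8y$ by convexity. With $y=\eps t$, the left side of
\eqref{eq:point1} is thus at most
\[
 \tfrac23\eps^3(2t-4\eps t)(1+4\eps t)\le\tfrac23\eps^3\bigl(t+\tfrac12\bigr)^2
 \le\eps^3\bigl(t^3+\tfrac23\bigr).
\]
The last step uses $6t^3-4t^2-4t+3=(t-\frac34)^2(6t+5)+\frac t8+\frac3{16}>0$.

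If $1/2<y<\lambda$, then $(1-2\eps)\eps^2\le\lambda^2\eps^2\le y^2(1-y)^2$, and the left side is at
most $\frac23(2-y)y^3\le y^3$.

If $y\ge\lambda$, the left side is at most $\frac23(1-2\eps)g^2\le\lambda^3g^2\le\chi(y)$.
Here we used $\lambda^3-\frac23(1-2\eps)\ge\frac13-\frac53\eps+\frac52\eps^2>0$, and
$g(y)\le(y/\lambda)^{3/2}$ on $[\lambda,1]$.

Integrating \eqref{eq:point1} and using \eqref{eq:h}, we obtain $\int\chi\,d\rho\ge2\eps^3$.
This contradicts \eqref{eq:contra}.

\smallskip\noindent
\emph{Step 4: The case $\int A_c\,d\rho=c<1$, a pointwise inequality.}
Write $A=A_c$ and $h=h_c$, and put
\[
 \omega=\tfrac9{10}(1-2\eps),\qquad m=\omega(c-\lambda)^2,\qquad u=\frac1c-c,\qquad
 B(v)=\frac{v-c}{c^2}-u.
\]
The function $B$ is increasing, and
\begin{equation}\label{eq:facts}
 \begin{gathered}
 m\le\eps^2,\qquad\omega\le\lambda^2,\qquad\omega\le\lambda^3+\eps^2,\\
 B(1/c)=\frac{u^2}c,\qquad B(3/2)=\frac12+\frac{(1-c)^2(2c+3)}{2c^2}\ge\frac12.
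 \end{gathered}
\end{equation}
The third inequality holds because
$\lambda^3+\eps^2-\omega=\frac1{10}(1-6\eps)^2+\eps^2(\frac25-\eps)$.
This is clearly positive for $\eps\le2/5$, and it exceeds $0.196-0.025$ for $2/5<\eps<1/2$.
We claim that
\begin{equation}\label{eq:point2}
 m(h^2-2cA+c^2)\le\chi(y_+)+2\eps^2\bigl(B(A)+y_-\bigr)\qquad(y\in\R).
\end{equation}

If $y\le0$, then $h=A$ and $y_-=1/A-c$. Hence $B(A)+y_-=(A-c)^2/(c^2A)\ge(A-c)^2$, and
\eqref{eq:point2} follows from $m\le\eps^2$.

If $y\ge\lambda$, then $A\ge1/c$, and the left side is at most $mh^2=\omega g^2$.
For $y>1$ this is at most $y^2$, while $B(A)\ge0$. For $y=\lambda+t\le1$, a comparison of
coefficients using \eqref{eq:facts} gives
\[
 \omega\bigl(1+\tfrac32t\bigr)^2\le(\lambda+t)^3+\eps^2\le y^3+2\eps^2B(3/2).
\]

If $0<y<\lambda$, then $h=A$, and $v=A(y)$ lies between $1/c$ and $v_1=1/(c-\lambda)$.
We must show that
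\[
 E(v):=(c-1/v)^3+2\eps^2B(v)-m(v-c)^2\ge0.
\]
For $v=1/c+t$ with $0\le t\le1/c$ we have
\[
 B(v)=\frac t{c^2}+\frac{u^2}c\ge t^2+u^2\ge\tfrac12(v-c)^2,
\]
so $E\ge0$ on $[1/c,2/c]$. The second derivative of $(c-1/v)^3$ is $6(c-1/v)(2-cv)/v^4$.
Hence $E$ is concave on $[2/c,\infty)$. Since $v_1\ge2$, we also have
$E(v_1)\ge\lambda^3+\eps^2-\omega\ge0$. Thus $E\ge0$ on $[1/c,v_1]$, and \eqref{eq:point2} is proved.

\smallskip\noindent
\emph{Step 5: Conclusion.}
By \eqref{eq:tangent} with $a=\sqrt{2/3}\,\eps$, we have $2\eps^2y_-\le\chi(y_-)+1.09\,\eps^3$.
Integrate \eqref{eq:point2}, and use $\int A\,d\rho=c$ and \eqref{eq:h}. We obtain
\[
 \int\chi\,d\rho\ge-1.09\,\eps^3+2\eps^2u+m\Bigl(\frac{4\eps}{1-2\eps}+1-c^2\Bigr).
\]
Write $c=1-\xi\eps$ with $0<\xi\le2/3$. Then $c-\lambda=(1-\xi)\eps$,
$u\ge2\xi\eps+\xi^2\eps^2$ and $1-c^2=2\xi\eps-\xi^2\eps^2$. Therefore
\[
 \eps^{-3}\int\chi\,d\rho\ge-1.09+H-\tfrac9{10}\xi^2(1-\xi)^2\eps(1-2\eps)\ge H-1.1,
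\]
where we used $\xi^2(1-\xi)^2\eps(1-2\eps)\le1/128$ and put
\[
 H=4\xi+2\xi^2\eps+\tfrac9{10}(1-\xi)^2\bigl(4+2(1-2\eps)\xi\bigr).
\]
The expression $H$ is affine in $\eps$. Its values at $\eps=0$ and $\eps=1/2$ are, respectively,
\[
 3.6-1.4\,\xi+1.8\,\xi^3\ge3.6-\tfrac{14}{15}\sqrt{\tfrac7{27}}>3.12,\qquad
 3.6-3.2\,\xi+4.6\,\xi^2\ge\tfrac{70}{23}>3.04.
\]
Hence $\int\chi\,d\rho>1.94\,\eps^3$, which contradicts \eqref{eq:contra}.
\end{proof}

\section{Optimality of the constants}\label{sec:optimal}

As in \cite[Lemma~4.2]{MS}, we place a small atom of $\rho$ near $1$.
We tune its position and mass, and we also move the main atom away from $0$.

\begin{theorem}\label{thm:optimal}
For $2<r\le5$, let $C_r$ be the smallest constant such that
$L(\mu_n,\bb)\le C_r\beta_r(\mu)^{1/3}n^{-(r-2)/6}$ for all $\mu$ and $n$. Then
\[
 C_r=4^{-1/3}\quad(2<r\le4),\qquad 4^{-1/3}<C_r\le C_*\quad(4<r<5),\qquad C_5=C_*.
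\]
The constant in \eqref{eq:fourth} is also optimal.
\end{theorem}

\begin{proof}
The upper bounds are contained in Theorem~\ref{thm:main}. Put $s=r-2$.

\smallskip\noindent
\emph{Step 1: Reduction to a choice of $\rho$.}
Let $\rho$ be a finitely supported probability measure. For a given $n$, take
$\mu=\Phi(D_{\sqrt n}\rho)$. By \eqref{eq:rules}, $D_{1/\sqrt n}\mu=\Phi(\rho/n)$ and
$\mu_n=\Phi(\rho)$. As $n\to\infty$, the measures $\Phi(\rho/n)$ tend to $\delta_0$.
Their supports remain bounded, because their atoms solve $nx=G_\rho(x)$.
Applying \eqref{eq:stein} to the $C^1$ function $h(x)=x|x|^s$, we get
\[
 \beta_r(\mu)n^{-s/2}=\iint h[x,y]\,\Phi(\rho/n)(dx)\,\rho(dy)\longrightarrow\int|y|^s\,d\rho.
\]
Consequently,
\begin{equation}\label{eq:reduce}
 L(\Phi(\rho),\bb)^3\le C_r^3\int|y|^s\,d\rho.
\end{equation}

\smallskip\noindent
\emph{Step 2: A measure with two atoms.}
Let $\eps>0$ be small, $0\le u\le\eps$ and $\lambda=1+\eps$. Put
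\[
 D=\lambda-\frac1{\lambda-u},\qquad d=\eps(1+3\eps)D,\qquad
 p=D\Bigl(\frac1d-\frac1{\lambda-u}\Bigr)^{-1},
\]
and let $\rho=(1-p)\delta_u+p\delta_{\lambda-d}$ and $\nu=\Phi(\rho)$.
Uniformly in $u$, we have $D=2\eps-u+O(\eps^2)$ and $p=Dd(1+O(\eps^2))$.
The choice of $p$ gives $F_\nu(\lambda)=0$. Moreover,
\[
 F_\nu'(\lambda)=1+\frac{1-p}{(\lambda-u)^2}+\frac p{d^2}
 \le2+\frac{1+O(\eps^2)}{\eps(1+3\eps)}=\frac1\eps-1+O(\eps).
\]
So $\nu$ has an atom of mass $1/F_\nu'(\lambda)>\eps$ at $1+\eps$. By \eqref{eq:levy},
\[
 L(\nu,\bb)\ge\eps,\qquad\text{while}\qquad
 \int|y|^s\,d\rho\le u^s+\eps(2\eps-u)^2+O(\eps^4).
\]

\smallskip\noindent
\emph{Step 3: Choice of $u$.}
Take $u=0$ and let $\eps\to0$ in \eqref{eq:reduce}. This gives $C_r\ge4^{-1/3}$.
Since $m_4(\nu)-1=\int y^2d\rho$, it also shows that \eqref{eq:fourth} is optimal.
For $r=5$, take $u=t_*\eps$, where $t_*=(\sqrt{13}-1)/3<1$ is the minimizer in \eqref{eq:K}.
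This gives $C_5\ge K^{-1/3}$. For $4<r<5$, take $u=\eps^\alpha$ with $2/(s-1)<\alpha<2$. Then
$\int|y|^sd\rho\le4\eps^3-(4+o(1))\eps^2u<4\eps^3$ for small $\eps$, so $C_r>4^{-1/3}$.
\end{proof}

\section{The exact order under a finite second moment}\label{sec:order}

Let $\eta(y)=||y|-1|$ be the distance from $y$ to $\{-1,1\}$. For a probability measure $\rho$, put
\begin{gather*}
 a(\rho)=\int\frac y{1+y^2}\,d\rho,\qquad
 v(\rho)=\int\frac{y^2}{1+y^2}\,d\rho,\qquad
 J_\eps(\rho)=\int_{\eta>\eps}\frac{y^2}{\eta(y)^2}\,d\rho,\\
 \Delta(\rho)=|a(\rho)|+\inf_{0<\eps\le1/2}\bigl\{\eps+\rho(\eta\le\eps)^{1/2}+J_\eps(\rho)\bigr\}.
\end{gather*}
The inequality $\eta^2\le1+y^2$ and the choice $\eps=1/2$ give, respectively,
\begin{equation}\label{eq:v}
 v(\rho)\le\Delta(\rho),\qquad\Delta(\rho)\le11.
\end{equation}
By \eqref{eq:rules}, the next theorem applies to every Boolean convolution of centered measures
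with total variance $1$.

\begin{theorem}\label{thm:two}
For all probability measures $\rho$, we have $L(\Phi(\rho),\bb)\asymp\Delta(\rho)$.
\end{theorem}

\begin{proof}
Write $\nu=\Phi(\rho)$ and $Z=[-1/2,1/2]$. Note that $\rho(Z^c)\le5v(\rho)$.
Both quantities in the theorem are bounded. It therefore suffices to show, for $0<\eps\le1/8$,
that if one of them is less than $\eps$, then the other is at most $C\eps$.

In each direction we work with a single set $W=\{\eta\le\eps'\}$, and we may assume that $\rho$
has finite support. Indeed, choose simple functions which converge pointwise to the identity
and map $W$ and $W^c$ into themselves. For the images of $\rho$ under these functions,
the mass of $W$ is unchanged, and $a$, $v$, $J_{\eps'}$ and $L(\Phi(\cdot),\bb)$ converge to their
values at $\rho$.

\smallskip\noindent
\emph{Step 1: The lower bound.}
Suppose that $L(\nu,\bb)<\eps$. Take $\eps'=\eps$, so that $W$ is the union of
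$I_\pm=[\pm1-\eps,\pm1+\eps]$. By \eqref{eq:levy},
\[
 \nu(I_\pm)\ge\tfrac12-2\eps\ge\tfrac14,\qquad\nu(W^c)\le4\eps.
\]
Hence $|G_\nu(i)-G_{\bb}(i)|\le C\eps$ and $-\operatorname{Im}G_\nu(i)\ge1/C$.
Thus $|F_\nu(i)-2i|\le C\eps$. Since $F_\nu(i)=2i+a(\rho)-iv(\rho)$, we get
\begin{equation}\label{eq:av}
 |a(\rho)|+v(\rho)+\rho(Z^c)\le C\eps.
\end{equation}
At $z=\pm1+i\eps$ we have $-\operatorname{Im}G_\nu(z)\ge\nu(I_\pm)/(2\eps)\ge1/(8\eps)$. Therefore
\[
 \frac{\rho(I_\pm)}{2\eps}\le\operatorname{Im}F_\nu(z)\le8\eps,
 \qquad\text{and so}\qquad\rho(W)\le32\eps^2.
\]
The adjoint of the isometry $T$ is the contraction
$T^*\varphi(y)=\int\varphi(x)(x-y)^{-1}\nu(dx)$, and $T^*1=0$. Thus $H=T^*\mathbf1_W$ satisfies
$\int H^2d\rho\le\nu(W^c)\le4\eps$. Let $y\notin W\cup Z$. The nearer of the intervals $I_\pm$
contributes at least $1/(8\eta(y))$ to $H(y)$ in absolute value, and the other contributes at
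most $1$. Hence
\[
 \frac{y^2}{\eta^2}\le2+\frac2{\eta^2}\le C(1+H^2)\qquad\text{outside }W\cup Z.
\]
On $Z$ we have $y^2/\eta^2\le5y^2/(1+y^2)$. With \eqref{eq:av}, this gives
$J_\eps(\rho)\le C\eps$. Thus $\Delta(\rho)\le C\eps$.

\smallskip\noindent
\emph{Step 2: The upper bound, concentration near $\pm1$.}
Suppose that $\Delta(\rho)<\eps$. Then $|a(\rho)|<\eps$ and $v(\rho)<\eps$, and there is
$\eps'<\eps$ with $\rho(W)<\eps^2$ and $J_{\eps'}(\rho)<\eps$. It follows that
\[
 \rho(Z^c)+\int_Zy^2\,d\rho+\left|\int_Zy\,d\rho\right|\le C\eps.
\]
Let $R=(W\cup Z)^c$ and $h(y)=\mathbf1_R(y)/(1-y)$. Then $\int h^2d\rho\le4J_{\eps'}(\rho)\le4\eps$.
Since $\rho(R)\le C\eps$, the Cauchy--Schwarz inequality gives $|\int h\,d\rho|\le C\eps$.
By \eqref{eq:alg},
\[
 (x-1)Th=\int h\,d\rho-x+T\mathbf1_Z+T\mathbf1_W.
\]
Let $x\ge3/4$ be an atom of $\nu$ with $|x-1|\ge2\eps$. Then $|T\mathbf1_W(x)|\le\rho(W)/\eps\le\eps$.
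The expansion
\[
 \frac1{x-y}=\frac1x+\frac y{x^2}+\frac{y^2}{x^2(x-y)}
\]
shows that $|T\mathbf1_Z(x)-1/x|\le C\eps$. Hence
\[
 |x-1|\,|Th(x)|\ge|x-1/x|-C\eps\ge|x-1|-C\eps.
\]
So there is an absolute constant $C_0\ge2$ such that $|Th(x)|\ge1/2$ at all atoms $x\ge3/4$ with
$\eta(x)>C_0\eps$. By \eqref{eq:iso}, these atoms have total mass at most $16\eps$.
By reflection, the same holds for $x\le-3/4$.
Lemma~\ref{lem:weight} with $\theta=1/2$ gives
\begin{equation}\label{eq:eta}
 \int\eta^2\,d\nu\le\int\frac{(x^2-1)^2}{1+x^2}\,d\nu\le2v(\rho)\le2\eps.
\end{equation}
In particular, $\nu(|x|<3/4)\le32\eps$. We conclude that $\nu(\eta>C_0\eps)\le64\eps$.

\smallskip\noindent
\emph{Step 3: The upper bound, balance of the two sides.}
The last estimate, \eqref{eq:eta} and the Cauchy--Schwarz inequality give $\int\eta\,d\nu\le C\eps$.
Let $\sigma(x)=1$ for $x\ge0$ and $\sigma(x)=-1$ for $x<0$. Since $m_1(\nu)=0$ and
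$|\sigma(x)-x|=\eta(x)$,
\[
 |2\nu([0,\infty))-1|=\left|\int(\sigma(x)-x)\,d\nu\right|\le C\eps.
\]
Thus each interval $[\pm1-C_0\eps,\pm1+C_0\eps]$ has mass at least $1/2-C\eps$, and at most $64\eps$
lies outside their union. Now \eqref{eq:levy} gives $L(\nu,\bb)\le C\eps$.
\end{proof}

For convolution powers, an exact identity lets us express the result in terms of $\mu$ itself.

\begin{theorem}[Exact order]\label{thm:order}
Let $\mu$ have mean $0$ and variance $1$, and define $\Delta_n(\mu)$ by \eqref{eq:Deltan}. Then
\[
 L(\mu_n,\bb)+\frac1n\asymp\Delta_n(\mu)\qquad(n\ge1).
\]
If $\mu\ne\bb$, then $\inf_n nL(\mu_n,\bb)>0$, and so $L(\mu_n,\bb)\asymp_\mu\Delta_n(\mu)$.
\end{theorem}

\begin{proof}
Let $\tau_n$ be the image of the probability measure $x^2\mu(dx)$ under $x\mapsto x/\sqrt n$.
Then $\Delta_n(\mu)=\Delta(\tau_n)$. By \eqref{eq:v} and Jensen's inequality,
\begin{equation}\label{eq:floor}
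 \Delta(\tau_n)\ge\int\frac{x^4}{n+x^2}\,d\mu\ge\frac1{n+1}.
\end{equation}
This settles the first assertion for $n=1$. Let $n\ge2$, $t=1-1/n$ and $S=G_{\tau_n}$.
As in \cite[Section~3]{MS}, the relation $zG_{D_{1/\sqrt n}\mu}(z)=1+S(z)/(nz)$ gives
\[
 F_{\mu_n}(z)=\frac{nz}{1+S(z)/(nz)}-(n-1)z=\frac{z-tS(z)}{1+S(z)/(nz)}.
\]
It follows that $tG_{\mu_n}(z)+1/(nz)=1/(z-tS(z))$. In other words,
\[
 t\mu_n+\frac1n\delta_0=\Phi(t\tau_n).
\]
This measure is within L\'evy distance $1/n$ of $\mu_n$. It is also the weak limit of
$\Phi(\rho_R)$ as $R\to\infty$, where $\rho_R=t\tau_n+n^{-1}\delta_R$ is a probability measure.
For $R\ge3$, the atom at $R$ contributes at most $C/n$ to $a$ and to $J_\eps$, and nothing to the
mass of $\{\eta\le\eps\}$. Since $1/2\le t\le1$, we get $\Delta(\rho_R)+1/n\asymp\Delta(\tau_n)+1/n$.
Apply Theorem~\ref{thm:two} to $\rho_R$, let $R\to\infty$, and use \eqref{eq:floor}.
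This proves the first assertion.

If $\mu\ne\bb$, then $\mu=\Phi(\rho)$ with $v(\rho)>0$, and $\mu_n=\Phi(D_{1/\sqrt n}\rho)$.
Theorem~\ref{thm:two} and \eqref{eq:v} give
$CL(\mu_n,\bb)\ge v(D_{1/\sqrt n}\rho)\ge v(\rho)/n$.
\end{proof}

\begin{theorem}[Characterization of the rates]\label{thm:iff}
Let $\mu$ have mean $0$ and variance $1$, and let $0<\gamma\le1$. Then
$L(\mu_n,\bb)=O(n^{-\gamma})$ if and only if
\begin{equation}\label{eq:window}
 \mu\bigl(t\le x^2\le t+t^{1-\gamma}\bigr)=O(t^{-1-3\gamma})\qquad(t\to\infty)
\end{equation}
and, when $\gamma>1/2$, also $m_3(\mu)=0$.
\end{theorem}

\begin{proof}
In this proof, implied constants may depend on $\mu$ and $\gamma$.
Covering $[t,2t]$ by $O(t^\gamma)$ intervals, we see that \eqref{eq:window} implies
$\mu(t\le x^2\le2t)=O(t^{-1-2\gamma})$. Hence it implies $\beta_{2+2\gamma}(\mu)<\infty$.
In particular, $m_3(\mu)$ then exists for $\gamma>1/2$.
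By Theorem~\ref{thm:order}, the rate in question is equivalent to $\Delta(\tau_n)=O(n^{-\gamma})$.

\smallskip\noindent
\emph{Step 1: Necessity.}
Suppose that $\Delta(\tau_n)<Mn^{-\gamma}$ for all $n$. Since $J_\eps$ decreases in $\eps$, we have
$J_{Mn^{-\gamma}}(\tau_n)\le Mn^{-\gamma}$. For large $t$, let
$n=\lfloor t-3Mt^{1-\gamma}\rfloor$, so that $n/t\to1$.
If $t\le x^2\le t+t^{1-\gamma}$, then $y=x/\sqrt n$ satisfies
\[
 3M\frac{t^{1-\gamma}}n\le y^2-1\le(3M+2)\frac{t^{1-\gamma}}n.
\]
For large $t$, this gives $|y|>1$ and $Mn^{-\gamma}<\eta(y)\le(3M+2)n^{-\gamma}$. Consequently,
\[
 t\,\mu\bigl(t\le x^2\le t+t^{1-\gamma}\bigr)
 \le(3M+2)^2n^{-2\gamma}J_{Mn^{-\gamma}}(\tau_n)=O(t^{-3\gamma}),
\]
which is \eqref{eq:window}. If $\gamma>1/2$, dominated convergence gives
\[
 m_3(\mu)=\lim_{n\to\infty}\int\frac{x^3}{1+x^2/n}\,d\mu=\lim_{n\to\infty}\sqrt n\,a(\tau_n)=0.
\]

\smallskip\noindent
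\emph{Step 2: Sufficiency.}
Let $n$ be large and $\eps=n^{-\gamma}$. For $1/2\le w\le3/2$, the interval
$[nw^2,n(w+\eps)^2]$ is covered by a bounded number of intervals $[t,t+t^{1-\gamma}]$ with
$t\asymp n$. Hence $\tau_n(w\le|y|\le w+\eps)=O(\eps^3)$, uniformly in $w$. It follows that
\[
 \tau_n(\eta\le\eps)=O(\eps^3),\qquad
 \int_{\eps<\eta\le1/2}\frac{y^2}{\eta^2}\,d\tau_n
 =O\Bigl(\sum_{k\ge1}\frac{\eps^3}{(k\eps)^2}\Bigr)=O(\eps).
\]
On $\{\eta>1/2\}$ we have $y^2/\eta^2\le C|y|^{2\gamma}$, and
$\int|y|^{2\gamma}d\tau_n=\beta_{2+2\gamma}(\mu)\,\eps$. Thus $J_\eps(\tau_n)=O(\eps)$.
If $\gamma\le1/2$, then $|y|/(1+y^2)\le|y|^{2\gamma}$. If $\gamma>1/2$, then
$\int y\,d\tau_n=m_3(\mu)/\sqrt n=0$ and $|y-y/(1+y^2)|\le|y|^{2\gamma}$.
In both cases $a(\tau_n)=O(\eps)$. Therefore $\Delta(\tau_n)=O(\eps)$.
\end{proof}

For $\gamma=1/2$, condition \eqref{eq:window} is equivalent to $\mu(t\le|x|\le t+1)=O(t^{-5})$.
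We close with two consequences which do not follow from \eqref{eq:MS}.

Suppose that $\mu$ has a density comparable to $|x|^{-\alpha-1}$ for large $|x|$, where
$2<\alpha\le4$. The left side of \eqref{eq:window} then has order $t^{-\alpha/2-\gamma}$.
Hence $L(\mu_n,\bb)=O(n^{-\gamma})$ exactly when $\gamma\le(\alpha-2)/4$, whereas \eqref{eq:MS}
gives only $\gamma<(\alpha-2)/6$. For $\alpha=4$ the rate $n^{-1/2}$ holds, although the fourth
moment is infinite.

Suppose instead that $m_3(\mu)=0$ and $\beta_r(\mu)<\infty$ with $5<r\le8$.
Markov's inequality gives \eqref{eq:window} with $\gamma=(r-2)/6$. Thus, for such measures,
the rate $n^{-(r-2)/6}$ continues beyond $r=5$, up to the rate $1/n$ at $r=8$.

\end{document}
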